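\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Subsection}[1]{\subsection{#1} ${}^{}$}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\S{{\mathbb S}}
\def\CA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CH{{\mathcal H}}
\def\CJ{{\mathcal J}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\CO{{\mathcal O}}
\def\CR{{\mathcal R}}
\def\CT{{\mathcal T}}
\def\CU{{\mathcal U}}
\def\CW{{\mathcal W}}
\def\<{\langle}
\def\>{\rangle}
\def\jj{{\widehat\jmath}}
\def\kk{{\mathbf k}}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
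\DeclareMathOperator{\diag}{diag}

\title[Scattering amplitude at the barrier top]{Semiclassical scattering amplitude at the barrier top: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scattering amplitude, critical energy, Schr\"odinger equation, WKB method}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexandrova, Bony and Ramond on the scattering amplitude at the energy of a non-degenerate maximum of the potential. Near the maximum, a convex WKB phase stays convex for all times, and the passage of a particle is described by the minimum of a convex action. These two facts replace the microlocal Cauchy problem at the fixed point and the Taylor computations of the original proof. One of the original assumptions turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with scattering by the operator
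\begin{equation}
P=-\frac{h^2}{2}\Delta+V(x)\qquad\text{on }L^2(\R^n),\quad n\geq2,
\end{equation}
as $h\to0$. The potential $V$ is smooth and of short range, and the energy $E$ lies within $\CO(h)$ of the top $E_0$ of the barrier. Write the scattering matrix as ${\rm Id}-2i\pi\CT(E,h)$. The kernel of $\CT$ is smooth off the diagonal, and the amplitude for an incoming direction $\omega$ and an outgoing direction $\theta\neq\omega$ is
\begin{equation}\label{defA}
\CA(\omega,\theta,E,h)=c(E)h^{\frac{n-1}2}\CT(\omega,\theta,E,h),\qquad
c(E)=-(2\pi)^{\frac{n+1}2}(2E)^{-\frac{n-1}4}e^{-i(n-3)\frac\pi4}.
\end{equation}

At non-trapping energies, D. Robert and H. Tamura \cite{RT89} have expanded $\CA$ as a sum over the classical trajectories with directions $\omega$ and $\theta$, starting from a formula of H. Isozaki and H. Kitada \cite{IK}. L. Michel \cite{Mi} has extended their analysis to certain trapping situations. At the barrier top, the one-dimensional problem was solved by T. Ramond \cite{Ra}.

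In higher dimension, I. Alexandrova, J.-F. Bony and T. Ramond \cite{ABR} have found that an additional term is attached to each pair made of a trajectory which ends at the maximum point and of a trajectory which starts from it. Their proof, the only one we know of, has three main ingredients. The first is a resolvent estimate obtained from Mourre's theory with a logarithmic escape function. The second is the solution, by J.-F. Bony, S. Fujii\'e, T. Ramond and M. Zerzeri \cite{BFRZ}, of the microlocal Cauchy problem at a hyperbolic fixed point, on which the sequel \cite{ABR2} also rests. The third is a long computation of Taylor coefficients of solutions of resonant transport equations.

Here we prove their theorem without these three ingredients. We use instead the strict convexity of $E_0-V$ near the maximum, in three ways.

\begin{itemize}
\item Conservation of flux and the virial identity show that the fixed point emits nothing if it receives nothing. This gives a polynomial resolvent bound, which is all we need.
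\item By a one-dimensional Fresnel integral, the incoming wave is a superposition of WKB states with convex phases. Such a state never develops a caustic, so the ordinary WKB method applies for all positive times.
\item The phase which governs the passage near the maximum is the minimum of a uniformly convex action. One explicit trial path gives this minimum with an accuracy that covers the three cases of the theorem at once.
\end{itemize}

Apart from textbook facts, we only quote the analysis at infinity and along non-trapped trajectories of \cite{RT87,RT89,Mi}. It is stated in Propositions \ref{nontrap} and \ref{rep}, and does not involve the fixed point. We do not need the assumption of \cite{ABR} that the incoming trajectories reach the maximum at the slowest rate. On the other hand, a few constants in the statement of \cite{ABR} have to be corrected; the differences are listed in Appendix \ref{appC}.

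Several ideas are borrowed. Expandible functions, and the representation of a stationary solution as the time integral of a WKB solution, are due to B. Helffer and J. Sj\"ostrand \cite{HS}, and are central in \cite{BFRZ,ABR}. The final reduction to an integral over time is that of \cite{ABR}. A polynomial resolvent bound at the barrier top was obtained by S. Nakamura \cite{Na} with a positive commutator. Deducing such a bound from a uniqueness statement follows N. Burq \cite{Bu} and \cite{BFRZ2}. Long time propagation of WKB states near hyperbolic sets is used by S. Nonnenmacher and M. Zworski \cite{NZ} and by M. Ingremeau \cite{In}. Approximating a long orbit by two half-orbits is classical in Hamiltonian dynamics; see S. Bolotin and P. Negrini \cite{BN} on Shilnikov's lemma.

The plan is as follows. Section \ref{sec2} contains the assumptions and the theorem. The resolvent is studied in Section \ref{sec3}, and the representation formula is recalled in Section \ref{sec4}. In Sections \ref{sec5}, \ref{sec6} and \ref{sec7} we follow the wave towards the maximum, through it, and away from it. Two appendices contain elementary lemmas, and a third one compares our statement with that of \cite{ABR}.

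\section{Assumptions and main result}\label{sec2}

Let $p(x,\xi)=\frac12\xi^2+V(x)$, and let $H_p$ be its Hamiltonian field. We make three assumptions on the real potential $V$.

\begin{itemize}
\item[\bf(A1)] $V\in C^\infty(\R^n)$, and $\partial^\alpha V=\CO(\<x\>^{-\rho-|\alpha|})$ for some $\rho>1$ and all $\alpha$.
\item[\bf(A2)] $V(x)=E_0-\frac12|Lx|^2+\CO(x^3)$ near $0$, where $E_0>0$, $L=\diag(\lambda_1,\dots,\lambda_n)$ and $0<\lambda_1\leq\dots\leq\lambda_n$.
\item[\bf(A3)] The only bounded trajectory of $H_p$ in $p^{-1}(E_0)$ is the point $(0,0)$.
\end{itemize}

Fix $\omega,\theta\in\S^{n-1}$. For $z\in\omega^\perp$, let $\gamma_-(t,z)=(x_-,\xi_-)(t,z)$ be the trajectory such that $x_-(t,z)-\sqrt{2E_0}\,\omega t\to z$ as $t\to-\infty$. Define $\gamma_+(t,z)$, $z\in\theta^\perp$, in the same way with $\theta$ and $t\to+\infty$. The maps $\gamma_\pm$ are injective immersions, and their images $\Lambda^-_\omega$, $\Lambda^+_\theta\subset p^{-1}(E_0)$ are Lagrangian. When $\gamma_-(\cdot,z)$ escapes as $t\to+\infty$, it has a final direction $\Theta(z)\in\S^{n-1}$, which is smooth in $z$. This is the case for large $z$, and $\Theta(z)\to\omega$ as $z\to\infty$ (see \cite{DG,RT89}). We set $\widehat\sigma=|\det(\Theta,\partial_{z_1}\Theta,\dots,\partial_{z_{n-1}}\Theta)|$. Let also
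\[
\Lambda_\pm=\{(x,\xi);\ \exp(tH_p)(x,\xi)\to(0,0)\text{ as }t\to\mp\infty\}.
\]

\begin{itemize}
\item[\bf(A4)] $\theta\neq\omega$, and $\widehat\sigma(z)\neq0$ whenever $\Theta(z)=\theta$.
\item[\bf(A5)] The intersections $\Lambda^-_\omega\cap\Lambda_-$ and $\Lambda^+_\theta\cap\Lambda_+$ are transverse in $p^{-1}(E_0)$: the tangent spaces have only $\R H_p$ in common.
\end{itemize}

We denote by $\gamma_j^\infty$, $\gamma_k^-$ and $\gamma_\ell^+$ the trajectories which make up $\Lambda^-_\omega\cap\Lambda^+_\theta$, $\Lambda^-_\omega\cap\Lambda_-$ and $\Lambda^+_\theta\cap\Lambda_+$, by $z_j^\infty,z_k^-\in\omega^\perp$ and $z_\ell^+\in\theta^\perp$ their parameters, and by $N_\infty,N_-,N_+$ their numbers.

Let $0=\mu_0<\mu_1=\lambda_1<\mu_2<\cdots$ be the linear combinations over $\N$ of the $\lambda_j$, and define $\jj$ by $\mu_\jj=2\lambda_1$. Given a pair $(k,\ell)$, the base projections $x^-$ of $\gamma_k^-$ and $x^+$ of $\gamma_\ell^+$ have expansions
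\begin{equation}\label{traj}
x^\pm(t)\sim\sum_{m\geq1}g_m^\pm(t)e^{\pm\mu_mt},\qquad t\to\mp\infty .
\end{equation}
The $g_m^\pm$ are polynomials, and they are constant for $m<\jj$. The first non-zero term has the form $G^\pm e^{\pm\lambda^\pm t}$, with a constant vector $G^\pm$ such that $LG^\pm=\lambda^\pm G^\pm$. These facts, known from \cite{HS}, are proved in Lemma \ref{lemtraj}. We introduce the vectors
\[
q^\pm=-\tfrac12V'''(0)(g_1^\pm,g_1^\pm,\cdot),\qquad q^0=-V'''(0)(g_1^-,g_1^+,\cdot),
\]
and the numbers
\begin{align}
\CM_2&=-\frac1{8\lambda_1}\sum_{\lambda_j=2\lambda_1}q_j^-q_j^+,\\
\CM_1&=\sum_{\lambda_j=2\lambda_1}\big(q_j^-\,g_\jj^+(0)_j+q_j^+\,g_\jj^-(0)_j\big)
+\sum_{\lambda_j\neq2\lambda_1}\frac{q_j^-q_j^+}{4\lambda_1^2-\lambda_j^2}\label{M1}\\
&\qquad-\frac14V^{(4)}(0)(g_1^-,g_1^-,g_1^+,g_1^+)-\frac12|L^{-1}q^0|^2.\nonumber
\end{align}

\begin{itemize}
\item[\bf(A6)] Each pair $(k,\ell)$ is in one of the following cases.
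\begin{itemize}
\item[\bf(a)] $g_m^-\cdot g_m^+\neq0$ for some $m<\jj$. The least such $m$ is called $\kk$.
\item[\bf(b)] $g_m^-\cdot g_m^+=0$ for all $m<\jj$, and $\CM_2\neq0$.
\item[\bf(c)] $g_m^-\cdot g_m^+=0$ for all $m<\jj$, $\CM_2=0$ and $\CM_1\neq0$.
\end{itemize}
\end{itemize}

The actions and the Maslov determinants of the trapped trajectories are
\begin{gather}
S_k^-=\int_\R\big(|\xi_k^-|^2-2E_01_{t<0}\big)dt,\qquad
S_\ell^+=\int_\R\big(|\xi_\ell^+|^2-2E_01_{t>0}\big)dt,\\
D^\pm=\lim_{t\to\mp\infty}\Big|\det\frac{\partial x_\pm(t,z)}{\partial(t,z)}\Big|\,e^{-(\tr L-2\lambda^\pm)|t|},\label{defD}
\end{gather}
where $z=z_k^-$ for $D^-$ and $z=z_\ell^+$ for $D^+$. By (A4), $\gamma_j^\infty$ persists as a trajectory $(x,\xi)$ with the same directions at every energy $E$ near $E_0$. Its action is
\begin{equation}\label{Sreg}
S_j^\infty=\int_\R(|\xi|^2-2E)\,dt-\sqrt{2E}\lim_{t\to+\infty}\big(\theta\cdot x(t)-\sqrt{2E}\,t\big).
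\end{equation}
The Maslov indices $\nu_j^\infty,\nu_k^-,\nu_\ell^+$ count the caustic points on these curves, with multiplicity. Finally we put $\zeta=(E-E_0)/h$, $\Sigma=\frac12\tr L-i\zeta$, and
\begin{equation}\label{defC}
\CC_{k,\ell}=\frac{2e^{-i\pi/4}}{\sqrt{2\pi}}\,(2E_0)^{\frac{n-1}4}\,
\frac{(\lambda^-\lambda^+)^{3/2}\,|G^-|\,|G^+|}{\big(D^-D^+\det(2L)\big)^{1/2}}\;e^{-i(\nu_k^-+\nu_\ell^+)\pi/2}.
\end{equation}

\begin{theorem}\label{main}\sl
Assume {\rm(A1)--(A6)}. Then $N_\infty$ and $N_\pm$ are finite, and the limits \eqref{defD} exist in $]0,+\infty[$. Uniformly for $\zeta$ in a bounded subset of $\R$,
\begin{equation}
\CA(\omega,\theta,E,h)=\sum_{j=1}^{N_\infty}\CA_j^{\rm reg}+\sum_{k=1}^{N_-}\sum_{\ell=1}^{N_+}\CA_{k,\ell}^{\rm sing}+\CO(h^\infty),
\end{equation}
where
\begin{equation}\label{reg}
\CA_j^{\rm reg}\sim e^{iS_j^\infty/h}\sum_{m\geq0}a_{j,m}^{\rm reg}h^m,\qquad
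a_{j,0}^{\rm reg}=\widehat\sigma(z_j^\infty)^{-1/2}e^{-i\nu_j^\infty\pi/2}.
\end{equation}
With $S=S_k^-+S_\ell^+$ and principal values of the powers, the singular terms are as follows.
\begin{itemize}
\item In case {\bf(a)},
\begin{equation}\label{casea}
\CA_{k,\ell}^{\rm sing}\sim e^{iS/h}\sum_{m\geq0}a_{k,\ell,m}^{\rm sing}(\zeta,\ln h)\,h^{(\Sigma+\widehat\mu_m)/\mu_\kk-1/2}.
\end{equation}
Here $0=\widehat\mu_0<\widehat\mu_1<\cdots$ are the linear combinations over $\N$ of the $\mu_j-\mu_\kk$, $j>\kk$, the coefficients are polynomials in $\ln h$, and
\begin{equation}
a_{k,\ell,0}^{\rm sing}=\frac{\CC_{k,\ell}}{\mu_\kk}\,\Gamma\Big(\frac\Sigma{\mu_\kk}\Big)\big(2i\mu_\kk\,g_\kk^-\cdot g_\kk^+\big)^{-\Sigma/\mu_\kk}.
\end{equation}
\item In case {\bf(b)},
\begin{equation}
\CA_{k,\ell}^{\rm sing}=e^{iS/h}\,\CC_{k,\ell}\,\Gamma\Big(\frac\Sigma{2\lambda_1}\Big)\frac{(2\lambda_1)^{\Sigma/\lambda_1-1}}{(-i\CM_2)^{\Sigma/2\lambda_1}}\,\frac{h^{\Sigma/2\lambda_1-1/2}}{|\ln h|^{\Sigma/\lambda_1}}\,(1+o(1)).
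\end{equation}
\item In case {\bf(c)},
\begin{equation}
\CA_{k,\ell}^{\rm sing}=e^{iS/h}\,\CC_{k,\ell}\,\Gamma\Big(\frac\Sigma{2\lambda_1}\Big)\frac{(2\lambda_1)^{\Sigma/2\lambda_1-1}}{(-i\CM_1)^{\Sigma/2\lambda_1}}\,\frac{h^{\Sigma/2\lambda_1-1/2}}{|\ln h|^{\Sigma/2\lambda_1}}\,(1+o(1)).
\end{equation}
\end{itemize}
\end{theorem}

In \cite{ABR} it is also assumed that $g_1^-\neq0$. In that case $\lambda^-=\lambda_1$ and $G^-=g_1^-$.

\section{Proof of a polynomial resolvent estimate}\label{sec3}

\Subsection{Trajectories near the maximum}

In $p^{-1}(E_0)$ we have $H_p(x\cdot\xi)=2(E_0-V)-x\cdot\nabla V\geq E_0$ for large $x$. Thus a half-trajectory is either bounded or escapes, and escaping is an open condition. By (A3), a bounded half-trajectory tends to $(0,0)$, and $\Lambda_-\cap\Lambda_+=\{(0,0)\}$. Moreover $(0,0)$ is the only point of $p^{-1}(E_0)$ above $x=0$. This gives the following property.

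\begin{itemize}
\item[\bf(E)] If $\rho\in p^{-1}(E_0)\setminus\Lambda_-$, the forward trajectories of energy $E_0$ which start near $\rho$ escape, and they avoid a common neighborhood of $x=0$. The same holds for $\Lambda_+$ and backward trajectories.
\end{itemize}

Put $\kappa=\lambda_1/2$ and $\kappa'=2\lambda_n$. We fix a small $r>0$, and set $B=\{|x|\leq2r\}$. Cutting off the cubic remainder in (A2), we get $U\in C^\infty(\R^n)$ such that
\begin{equation}\label{U}
U=E_0-V\ \text{ near }B,\qquad \kappa^2\leq U''\leq\kappa'^2\ \text{ on }\R^n .
\end{equation}
The solutions of $\ddot x=\nabla U(x)$ satisfy
\begin{equation}\label{virial}
\frac{d}{dt}(x\cdot\dot x)=|\dot x|^2+x\cdot\nabla U\geq|\dot x|^2+\kappa^2|x|^2 .
\end{equation}
By the stable manifold theorem, the half-trajectories of energy $E_0$ which stay above $B$ as $t\to\mp\infty$ form the Lagrangian graph $\xi=\pm\nabla\varphi_*(x)$. Here $\varphi_*$ is smooth near $B$, and
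\begin{equation}
\tfrac12|\nabla\varphi_*|^2=U,\qquad\varphi_*=\tfrac12Lx\cdot x+\CO(x^3),\qquad\varphi_*''\geq\kappa .
\end{equation}

\begin{lemma}\label{noreturn}\sl
There is $\delta\in\,]0,r[$ such that a trajectory of energy $E_0$ stays in $\{|x|<r\}$ between any two visits to $\{|x|<\delta\}$.
\end{lemma}

\begin{proof}
Each point of the compact set $p^{-1}(E_0)\cap\{|x|=r\}$ is outside $\Lambda_-$ or outside $\Lambda_+$. By (E), one of the two half-trajectories from this point avoids $\{|x|<\delta\}$, with $\delta$ independent of the point.
\end{proof}

\Subsection{Microsupport of outgoing solutions}

All families of functions below are polynomially bounded in $L^2_{\rm loc}$, and $\MS$ denotes the semiclassical microsupport. A \emph{source} is such a family $f$, supported in a fixed compact subset of $\R^n\setminus\{0\}$, with $f=\chi(hD)f+\CO(h^\infty)$ for some $\chi\in C_0^\infty$. Suppose that $(P-E)u=f+\CO(h^\infty)$ for a source $f$. By ellipticity, $u$ is locally negligible at high frequencies, and $\MS(u)\setminus\MS(f)\subset p^{-1}(E_0)$. By propagation of singularities, a trajectory remains in $\MS(u)$ as long as it avoids $\MS(f)$. We refer to \cite{Zw} for these facts.

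\begin{lemma}\label{unique}\sl
Suppose that $(P-E)u=\CO(h^\infty)$ in $L^2$ near $x=0$, and that $\MS(u)\cap\Lambda_-\subset\{(0,0)\}$. Then $u=\CO(h^\infty)$ near $x=0$.
\end{lemma}

\begin{proof}
We claim that $x\cdot\xi>0$ on $\MS(u)$ for small $x\neq0$. Otherwise $\MS(u)$ contains points with $x\cdot\xi\leq0$ and $x\neq0$ arbitrarily small. By \eqref{virial}, their backward trajectories reach a fixed small sphere, at points of $\MS(u)$. By (E), a limit of these points belongs to $\Lambda_-$, which is excluded.

Let $A=\frac12(x\cdot hD+hD\cdot x)$. Take a real radial cut-off $\varrho$, supported in a small punctured ball and equal to $1$ on an annulus. Let $\chi\in C_0^\infty$ be the radial function with $\nabla\chi=-\varrho^2x$. Then $\frac ih[P,\chi]=-\varrho A\varrho$. Since $E$ is real, we obtain $\<A\varrho u,\varrho u\>=\CO(h^\infty)$. The symbol of $A$ is positive on the compact set $\MS(\varrho u)$, so G{\aa}rding's inequality gives $\varrho u=\CO(h^\infty)$.

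Now cut $u$ off inside the annulus. The resulting function $u_0$ is supported in $B$, equals $u$ near $0$, and satisfies $(P-E)u_0=\CO(h^\infty)$. As $\frac ih[P,A]=-h^2\Delta-x\cdot\nabla V$, the uncertainty principle yields
\[
\CO(h^\infty)=\big\<\tfrac ih[P,A]u_0,u_0\big\>\geq\|h\nabla u_0\|^2+\kappa^2\|xu_0\|^2\geq n\kappa h\|u_0\|^2 .\qedhere
\]
\end{proof}

We fix $\alpha>1/2$, and write $L^2_\alpha=\<x\>^{-\alpha}L^2$. The next statement gathers the non-trapping estimates of \cite{RT87} and \cite[Lemma 2.3]{RT89}.

\begin{proposition}[Robert--Tamura]\label{nontrap}\sl
Let $V_\infty$ satisfy {\rm(A1)} and be non-trapping at energy $E_0$. Let $\CR_\infty=(-\frac{h^2}2\Delta+V_\infty-E-i0)^{-1}$. Then $\CR_\infty=\CO(h^{-1}):L^2_\alpha\to L^2_{-\alpha}$. If $g$ is a source, $\MS(\CR_\infty g)$ contains no point of energy $E_0$ with $|x|$ large and $x\cdot\xi\leq-\frac12|x||\xi|$.
\end{proposition}

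From now on $\CR=(P-E-i0)^{-1}$.

\begin{proposition}\label{res}\sl
There is $N$ such that $\CR=\CO(h^{-N}):L^2_\alpha\to L^2_{-\alpha}$. If $f$ is a source with $\MS(f)\cap\Lambda_-=\emptyset$, then
\begin{equation}\label{flow}
\MS(\CR f)\subset\Gamma_f:=\bigcup_{t\geq0}\exp(tH_p)\MS(f).
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be as stated and $g=\CO(h^\infty)$ in $L^2_\alpha$. Assume that $u=\CR(f+g)$ is polynomially bounded in $L^2_{-\alpha}$. We first show that $\MS(u)\subset\Gamma_f$.

Cutting $V$ off on a large ball, we get a non-trapping potential $V_\infty$. If $\chi\in C_0^\infty$ equals $1$ near the supports of $f$ and $V-V_\infty$, the resolvent identity gives
\begin{equation}\label{ext}
(1-\chi)u=\CR_\infty\big((1-\chi)g-[P,\chi]u\big).
\end{equation}
Let $\rho\in\MS(u)\setminus\Gamma_f$. Its backward trajectory lies in $\MS(u)\cap p^{-1}(E_0)$. By \eqref{ext} and Proposition \ref{nontrap}, this trajectory does not come from infinity. Hence $\rho\in\Lambda_+$ and $(0,0)\in\MS(u)$. In particular $\MS(u)\subset\Gamma_f\cup\Lambda_+$, and this set meets $\Lambda_-$ only at $(0,0)$. Lemma \ref{unique} now gives $(0,0)\notin\MS(u)$. So there is no such $\rho$.

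If the polynomial bound fails, then along a sequence $h\to0$ there is $u=\CR g$ of norm $1$ in $L^2_{-\alpha}$, with $g=\CO(h^\infty)$. The first step, with $f=0$, shows that $u$ is locally $\CO(h^\infty)$. By \eqref{ext} it is $\CO(h^\infty)$ in $L^2_{-\alpha}$, a contradiction. The bound being proved, the first step with $g=0$ gives \eqref{flow}.
\end{proof}

\section{Representation of the scattering amplitude}\label{sec4}

We use the Isozaki--Kitada formula in the localized form of Robert and Tamura. It involves WKB functions $w_\pm=a_\pm e^{i\psi_\pm/h}$, $a_\pm\sim\sum h^ma_{\pm,m}$, which behave like plane waves at infinity. This means that, at $x=x_\pm(t,z)$,
\begin{equation}\label{norm}
\psi_\pm=2E_0t+\int_{\pm\infty}^t(|\xi_\pm|^2-2E_0)\,ds,\qquad
a_{\pm,0}=(2E_0)^{1/4}\Big|\det\frac{\partial x_\pm}{\partial(t,z)}\Big|^{-1/2}e^{i\zeta t},
\end{equation}
and $\nabla\psi_\pm=\xi_\pm$. The phases are taken at energy $E_0$. Since their derivative with respect to the energy is $t$, the difference $E-E_0$ produces the factor $e^{i\zeta t}$.

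\begin{proposition}[Robert--Tamura, Michel]\label{rep}\sl
Assume {\rm(A1)}, $\theta\neq\omega$, and a polynomial bound for $\CR$. Let $Z>0$. There are large radii $R_-<R_+$, cut-offs $\chi_\pm$ equal to $1$ for $|x|\leq R_\pm$ and to $0$ for $|x|\geq R_\pm+1$, and WKB functions $w_\pm$, such that the sources $F_\pm=[P,\chi_\pm]w_\pm$ have the following properties.
\begin{itemize}
\item[(i)] $\CA=c_1\<\CR F_-,F_+\>+\CO(h^\infty)$, where $\<u,v\>=\int u\overline v$ and
\[
c_1=2\pi(2E)^{\frac{n-3}4}(2\pi h)^{-\frac{n+1}2}e^{-i(n-3)\pi/4}.
\]
\item[(ii)] $\MS(F_-)\subset\Lambda^-_\omega$ and $\MS(F_+)\subset\Lambda^+_\theta$. For $|z|\leq Z$, the curve $\gamma_-(\cdot,z)$ meets $\MS(F_-)$ only at its first crossing of $\{R_-\leq|x|\leq R_-+1\}$. Near this crossing, $(P-E)w_-=\CO(h^\infty)$ and \eqref{norm} holds. The same is true for $\gamma_+$, $F_+$, $w_+$ and the last crossing.
\item[(iii)] Let $\gamma_j^\infty$ have $\widehat\sigma(z_j^\infty)\neq0$ and both impact parameters smaller than $Z$. Suppose that $(P-E)u=F_-$ microlocally near $\gamma_j^\infty$, and that $u$ vanishes microlocally on its far incoming part. Then a small neighborhood of $\gamma_j^\infty$ contributes \eqref{reg} to $c_1\<u,F_+\>$.
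\end{itemize}
\end{proposition}

Points (i) and (ii) come from \cite[Sections 1--2]{RT89}; for trapping energies see \cite[Section 3]{Mi}. Point (iii) is the stationary phase computation of \cite[Section 4]{RT89}, which takes place near a compact arc of $\gamma_j^\infty$.

\section{Computations before the critical point}\label{sec5}

We treat the incoming curves. The outgoing ones will be obtained by time reversal.

\Subsection{Convex phases}

By (E), the set of $z$ such that $\gamma_-(\cdot,z)\subset\Lambda_-$ is closed, and it is bounded. Near one of its points, and for a fixed large $s$, Lemma \ref{noreturn} shows that it is given by $\xi_-(s,z)+\nabla\varphi_*(x_-(s,z))=0$. By (A5), the left-hand side has an injective differential in $z$. So this set is discrete, and $N_-$ is finite.

We fix $k$, and write $y(s)=x_-(s,z_k^-)$, $G=G^-$, $\lambda=\lambda^-$ and $D(s)=|\det\partial_{s,z}x_-(s,z_k^-)|$. We call $\phi\in C^\infty(\R^n)$ \emph{admissible} if
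\begin{equation}\label{adm}
\kappa\leq\phi''\leq\kappa'\ \text{ on }\R^n,\qquad x\cdot\nabla\phi>0\ \text{ for }|x|\geq\delta/2 .
\end{equation}

\begin{lemma}\label{phase}\sl
We have $D(s)\neq0$ for large $s$. There are $K>0$, a compact interval $I$ of such large times, and an open set $\Omega\subset\{|x|<\delta/2\}$, with the following properties. The map $x_-$ is a diffeomorphism from a neighborhood of $I\times\{z_k^-\}$ onto $\Omega$. If $\tau(x)$ is the time component of its inverse, the functions
\begin{equation}\label{phisigma}
\phi_\sigma=\psi_-+\tfrac K2(\tau-\sigma)^2,\qquad\sigma\in I,
\end{equation}
extend from $\Omega$ to a smooth family of admissible functions.
\end{lemma}

\begin{proof}
Let $F(s)$ be the span of the vectors $\partial_{z_j}\gamma_-(s,z_k^-)$. It is carried by the linearized flow, and it meets $T\Lambda_-$ trivially by (A5). The inclination lemma \cite[Chapter 2]{PM} says that any complement of $T\Lambda_-$, carried by this flow, tends to $T_{(0,0)}\Lambda_+=\{(v,Lv)\}$. Hence all limit points of $F(s)$ lie in this space.

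On $F(s)$ we have $0=dp=\dot y\cdot d\xi-\nabla U(y)\cdot dx$. Multiplying by $e^{\lambda s}$, we get $2\lambda^2G\cdot v=0$ in the limit. So $F(s)\to\{(v,Lv);\ v\perp e\}$, where $e=G/|G|$. On the other hand, $(\dot y,\ddot y)/|\dot y|\to(-e,\lambda e)$. It follows that $D(s)\neq0$ for large $s$, and that at $y(s)$
\[
\psi_-''\to L-2\lambda\,e\otimes e,\qquad|\dot y|\,\nabla\tau\to-e .
\]

Take $s_0$ large and $K=2\lambda|\dot y(s_0)|^2$. Let $T$ be the second order Taylor polynomial of $\phi_{s_0}$ at $y(s_0)$. Then $T''$ is as close as we wish to $L$, and $\nabla T(0)$ to $0$. With a cut-off $\chi$ equal to $1$ near $0$, we extend $\phi_\sigma$ as
\[
T+\chi\big((x-y(s_0))/\epsilon\big)(\phi_\sigma-T).
\]
This differs from $T$ by $\CO(\epsilon)+\CO_\epsilon(|\sigma-s_0|)$ in $C^2$. We choose $\epsilon$ small, and then $I$ and $\Omega$ small. The Hessian then lies between $\kappa$ and $\kappa'$, and the gradient at $0$ is smaller than $\kappa\delta/2$. This implies \eqref{adm}.
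\end{proof}

\Subsection{Transport of the source along $\gamma_k^-$}

A \emph{tube} around $\gamma_k^-$ is a set $\{\gamma_-(t,z);\ t\in\R,\ |z-z_k^-|<\epsilon\}$. We take $Z>|z_k^-|$ in Proposition \ref{rep}.

\begin{lemma}\label{move}\sl
Given a thin tube around $\gamma_k^-$, there are a smooth $u_k^-$ with fixed compact support, and sources $F_k^-$, $f_k^-$, all three with microsupport in the tube, such that
\[
F_k^-=(P-E)u_k^-+f_k^-+\CO(h^\infty),\qquad\MS(F_--F_k^-)\cap\gamma_k^-=\emptyset,
\]
and
\begin{equation}\label{fresnel}
f_k^-=c_2\int_I\alpha_\sigma(x,h)e^{i\phi_\sigma(x)/h}d\sigma,\qquad c_2=-ihe^{-i\pi/4}(2\pi h)^{-1/2}.
\end{equation}
The classical symbol $\alpha_\sigma$ is compactly supported in $\Omega\cap\{|z-z_k^-|<\epsilon\}$ and in the interior of $I$. For some $\chi_0\in C_0^\infty(I)$ with integral $1$, its principal part satisfies
\begin{equation}\label{alpha}
\alpha_{\sigma,0}(y(\sigma))=\chi_0(\sigma)(2E_0)^{1/4}\big(K/D(\sigma)\big)^{1/2}e^{i\zeta\sigma}e^{-i\nu_k^-\pi/2}.
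\end{equation}
\end{lemma}

\begin{proof}
Restrict the symbol of $w_-$ to a section $t={\rm const}$ at the first crossing, and multiply it by a cut-off in $z$ equal to $1$ near $z_k^-$. Maslov's construction \cite{MF} gives a Lagrangian solution of $(P-E)u=\CO(h^\infty)$ with these data, on the compact part of the tube between the crossing and $\Omega$. At the first end, it is $w_-$ near $\gamma_k^-$. At the second end it is $e^{-i\nu_k^-\pi/2}ae^{i\psi_-/h}$, where $\psi_-$ and, near $\gamma_k^-$, $a_0$ are given by \eqref{norm}.

Take $\chi_0$ supported in the interior of $I$, and let $\chi(s)=\int_{-\infty}^s\chi_0$. We define $u_k^-$ by cutting this solution off with $\chi_-$ at the first end, and with $1-\chi(\tau)$ at the second. The first commutator is $F_k^-$. The second is $-f_k^-$, where
\[
f_k^-=e^{-i\nu_k^-\pi/2}[P,\chi(\tau)]\,ae^{i\psi_-/h}=-ihe^{-i\nu_k^-\pi/2}\big(\chi_0(\tau)a_0+\CO(h)\big)e^{i\psi_-/h}.
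\]
Let $\chi_1$ be a cut-off in the interior of $I$, equal to $1$ near $\supp\chi_0$. For $\tau\in\supp\chi_0$, Fresnel's integral gives
\[
1=e^{-i\pi/4}\Big(\frac K{2\pi h}\Big)^{1/2}\int\chi_1(\sigma)e^{iK(\tau-\sigma)^2/2h}d\sigma+\CO(h^\infty).
\]
Multiplying the last two formulas, we get \eqref{fresnel} and \eqref{alpha}, after a change of $f_k^-$ by $\CO(h^\infty)$.
\end{proof}

The curve $s\mapsto x_+(-s,z_\ell^+)$ is incoming with direction $-\theta$, and $\overline{F_+}$ has the properties of Proposition \ref{rep} (ii) for that direction. So the whole section applies to it. In particular $N_+$ is finite. We denote by $u_\ell^+,F_\ell^+,f_\ell^+$ the complex conjugates of the functions which Lemma \ref{move} then provides. Their microsupports lie in a tube of $\Lambda_\theta^+$ around $\gamma_\ell^+$, and $\overline{f_\ell^+}$ has the form \eqref{fresnel}. The objects attached to $\gamma_k^-$ and $\gamma_\ell^+$ will be distinguished by the signs $-$ and $+$. Thus $y^-(s)=x^-(s)$ and $y^+(s)=x^+(-s)$.

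\section{Computations at the critical point}\label{sec6}

We use the expandible functions of \cite{HS}, together with a version of finite order.

\begin{definition}\sl
Let $u(t,x)$ be smooth for large $t$ and for $x$ in a closed ball. We write $u\in\CD_N$ if $u$ and all its derivatives are $\CO(e^{-(N-\epsilon)t})$ for every $\epsilon>0$. We write $u\in\CE_N$ if, modulo $\CD_N$, $u$ is a finite sum of terms $t^je^{-\mu_mt}u_{j,m}(x)$ with $j,m\geq0$. We call $u$ expandible if $u\in\CE_N$ for all $N$.
\end{definition}

The rules for these classes are proved in Appendix \ref{appA}. All estimates below are uniform in the parameters $\zeta$ and $\sigma_\pm\in I^\pm$. The coefficients of the expansions, being uniform limits, are continuous in these parameters.

\Subsection{WKB solutions for all times}

\begin{proposition}\label{wkb}\sl
Let $\phi$ be admissible, and let $\alpha$ be a classical symbol on $B$.
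\begin{itemize}
\item[(i)] The problem $\partial_t\varphi+\frac12|\nabla\varphi|^2=U$, $\varphi|_{t=\sigma}=\phi$, has a smooth solution for all $t\geq\sigma$, and $\varphi(t,\cdot)$ is admissible. On $B$, $\varphi$ is expandible and $v=\nabla(\varphi-\varphi_*)\in\CD_\kappa$.
\item[(ii)] There is $b\sim\sum h^mb_m$ in $\CD_0$, with expandible $b_m$, such that $\CU=e^{-\Sigma t}\,b\,e^{i\varphi/h}$ satisfies, on $B$,
\[
(hD_t+P-E)\,\CU=\CO(h^\infty e^{-\kappa t/2}),\qquad\CU|_{t=\sigma}=\alpha e^{i\phi/h}+\CO(h^\infty).
\]
It is supported on the characteristics $\dot x=\nabla\varphi(t,x)$ issued from $\supp\alpha$. Along them,
\begin{equation}\label{b0}
e^{-\Sigma t}b_0=\alpha_0(x(\sigma))\,e^{i\zeta(t-\sigma)}\exp\Big(-\frac12\int_\sigma^t\Delta\varphi\,ds\Big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We may take $\sigma=0$.

\emph{Existence.} Consider the solutions of $\ddot x=\nabla U(x)$ with $\dot x(0)=\nabla\phi(x(0))$. Along each of them, solve the Riccati equation
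\begin{equation}\label{riccati}
\dot H=U''-H^2,\qquad H(0)=\phi''.
\end{equation}
By \eqref{U}, both $M=H-\kappa$ and $M=\kappa'-H$ satisfy $\dot M+QM+MQ\geq0$ with a symmetric $Q$. So they stay non-negative, and $H$ exists for all $t\geq0$. The matrix $J=\partial x(t)/\partial x(0)$ solves $\dot J=HJ$, whence $\|J^{-1}\|\leq1$. By Hadamard's theorem, $x(0)\mapsto x(t)$ is a diffeomorphism of $\R^n$. The method of characteristics then gives a global solution $\varphi$, with $\varphi''=H$.

If $|x|\geq\delta/2$ and $x\cdot\dot x\leq0$ at some time, the same holds at all earlier times by \eqref{virial}, against \eqref{adm}. Thus $\varphi(t,\cdot)$ is admissible. In particular, backward characteristics from $B$ stay in $B$.

\emph{Convergence.} Let $\CL=\partial_t+\nabla\varphi\cdot\nabla$ and $\CL_*=\partial_t+\nabla\varphi_*\cdot\nabla$. The two eikonal equations give
\begin{equation}\label{eqv}
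\CL v+\varphi_*''v=0,\qquad\CL_*(\varphi-\varphi_*)=-\tfrac12|v|^2 .
\end{equation}
The first equation shows that $v=\CO(e^{-\kappa t})$ on $B$. By Leibniz' rule,
\begin{equation}\label{comm}
\nabla^m\CL u=(\CL+\CH_m)\nabla^mu+\sum_{1\leq j<m}\CO\big(|\nabla^{m-j+2}\varphi|\,|\nabla^ju|\big),
\end{equation}
where $\CH_m\geq m\kappa$ is the sum of the actions of $\varphi''$ on the $m$ indices. Suppose that $\nabla^jv=\CO(e^{-\kappa t})$ for $j<m$. Since $\nabla\varphi=\nabla\varphi_*+v$, we get along the characteristics
\[
\frac d{dt}|\nabla^mv|\leq-2\kappa|\nabla^mv|+Ce^{-\kappa t}(1+|\nabla^mv|).
\]
Hence $\nabla^mv=\CO(e^{-\kappa t})$. Time derivatives are read from \eqref{eqv}. So $v\in\CD_\kappa$ and $\varphi\in\CD_0=\CE_0$.

\emph{Expansion.} If $\varphi\in\CE_N$, then $|v|^2\in\CE_{N+\kappa}$ by Lemma \ref{calc} (i). The second equation in \eqref{eqv} and Lemma \ref{transport} give $\varphi\in\CE_{N+\kappa}$. This proves (i).

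\emph{Amplitudes.} The coefficients $a_m=e^{-\Sigma t}b_m$ must solve
\[
\CL a_m+(\tfrac12\Delta\varphi-i\zeta)a_m=\tfrac i2\Delta a_{m-1},\qquad a_m|_{t=0}=\alpha_m,\qquad a_{-1}=0 .
\]
This determines them, and gives the support property and \eqref{b0}. Let $Y(s,x)$ be the flow of $-\nabla\varphi_*$, and $\Xi=\frac12\int_0^\infty(\Delta\varphi_*(Y)-\tr L)\,ds$. By Lemma \ref{transport}, $\Xi$ is smooth on $B$, and $\nabla\varphi_*\cdot\nabla\Xi=\frac12(\Delta\varphi_*-\tr L)$. The equation for $\widetilde b_m=e^\Xi b_m$ is
\[
\CL\widetilde b_m+\varpi\,\widetilde b_m=\tfrac i2e^\Xi\Delta b_{m-1},\qquad\varpi=\tfrac12\operatorname{div}v-v\cdot\nabla\Xi .
\]
Assume that $b_{m-1}$ is expandible. Since $\varpi\in\CD_\kappa$, Gronwall's lemma and \eqref{comm} give $\widetilde b_m\in\CD_0$. Now
\[
\CL_*\widetilde b_m=\tfrac i2e^\Xi\Delta b_{m-1}-v\cdot\nabla\widetilde b_m-\varpi\,\widetilde b_m ,
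\]
where $v$ and $\varpi$ are expandible and in $\CD_\kappa$. If $\widetilde b_m\in\CE_N$, the right-hand side is in $\CE_{N+\kappa}$, and so is $\widetilde b_m$ by Lemma \ref{transport}. Thus $b_m$ is expandible. Borel summation in the Fr\'echet space $\CD_0$ ends the proof, since $\re\Sigma\geq\kappa$.
\end{proof}

\Subsection{Computation of the action}

We fix a pair $(k,\ell)$ and $\sigma_\pm\in I^\pm$. We write $\phi^\pm=\phi^\pm_{\sigma_\pm}$, and let $\varphi^\pm$ be the solutions given by Proposition \ref{wkb} with $\varphi^\pm(\sigma_\pm,\cdot)=\phi^\pm$. From \eqref{norm} and \eqref{phisigma}, we have for each sign
\begin{equation}\label{ends}
\nabla\phi^\pm(y^\pm(\sigma_\pm))=\dot y^\pm(\sigma_\pm),\qquad
\phi^\pm(y^\pm(\sigma_\pm))+\int_{\sigma_\pm}^\infty\big(\tfrac12|\dot y^\pm|^2+U(y^\pm)\big)ds=S^\pm,
\end{equation}
where $S^-=S_k^-$ and $S^+=S_\ell^+$. For large $t$, put $s_0=\sigma_-$, $s_1=t-\sigma_+$, and
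\begin{equation}\label{Phi}
\Phi(t)=\min_{x\in\R^n}\big(\varphi^-(s_1,x)+\phi^+(x)\big).
\end{equation}
The minimum is reached at a single point $x_t$. Let $X_t(s)$, $s_0\leq s\leq s_1$, be the characteristic of $\varphi^-$ which ends at $x_t$. It is a critical point, with value $\Phi(t)$, of the functional
\[
\CJ(X)=\phi^-(X(s_0))+\int_{s_0}^{s_1}\big(\tfrac12|\dot X|^2+U(X)\big)ds+\phi^+(X(s_1)).
\]

\begin{proposition}\label{action}\sl
We have $X_t(s)=y^-(s)+y^+(t-s)+\CO(e^{-\lambda_1t})$, uniformly in $s$. The functions $x_t$ and $\Phi$ are expandible, and
\begin{equation}\label{expPhi}
\Phi(t)=S-2\sum_{1\leq m<\jj}\mu_m\,g_m^-\cdot g_m^+\,e^{-\mu_mt}+\Big(\CM_2t^2+\Big(\CM_1-\frac{\CM_2}{2\lambda_1}\Big)t+\CO(1)\Big)e^{-2\lambda_1t}.
\end{equation}
\end{proposition}

\begin{proof}
Set $a(s)=y^-(s)$, $b(s)=y^+(t-s)$ and $\varepsilon=e^{-\lambda_1t}$. Let $w(s)=e^{-\eta s}+e^{-\eta(t-s)}$ with a small $\eta>0$. The norms of $w$ in $L^1$ and $L^2$ of $[s_0,s_1]$ are bounded.

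\emph{The trial path.} We have
\[
\CJ'(X)u=\int(\nabla U(X)-\ddot X)\cdot u\,ds+(\nabla\phi^-(X)-\dot X)\cdot u\big|_{s_0}+(\nabla\phi^+(X)+\dot X)\cdot u\big|_{s_1}.
\]
By Taylor's formula and \eqref{traj}, $\nabla U(a+b)-\nabla U(a)-\nabla U(b)=\varepsilon q^0+\CO(\varepsilon w)$. We remove the constant term by a translation. For $0\leq\vartheta\leq1$, let $X^\vartheta=a+b-\vartheta\varepsilon L^{-2}q^0$. Using \eqref{ends} at the end points, we get
\begin{equation}\label{grad}
\CJ'(X^\vartheta)u=\int\big((1-\vartheta)\varepsilon q^0+\CO(\varepsilon w)\big)\cdot u\,ds+\CO(\varepsilon)\big(|u(s_0)|+|u(s_1)|\big).
\end{equation}
Let $\|u\|^2=\int(|\dot u|^2+\kappa^2|u|^2)ds$. This norm controls $\sup|u|$ uniformly in $t$, and $\CJ''(X)(u,u)\geq\|u\|^2$ for every $X$. By convexity and \eqref{grad},
\[
\tfrac12\|X^1-X_t\|^2\leq\CJ(X^1)-\Phi(t)\leq\CJ'(X^1)(X^1-X_t)\leq C\varepsilon\|X^1-X_t\| .
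\]
This proves the estimate on $X_t$, and shows that $\Phi(t)=\CJ(X^1)+\CO(\varepsilon^2)$. Integrating \eqref{grad} in $\vartheta$, with $u=-\varepsilon L^{-2}q^0$, we obtain
\begin{equation}\label{step1}
\Phi(t)=\CJ(a+b)-\tfrac12|L^{-1}q^0|^2\,t\varepsilon^2+\CO(\varepsilon^2).
\end{equation}

\emph{The action of $a+b$.} Taylor's formula of order two in each of $a$ and $b$ gives
\begin{align*}
U(a+b)={}&U(a)+U(b)+\nabla U(a)\cdot b+a\cdot\nabla U(b)-L^2a\cdot b\\
&+\tfrac14U^{(4)}(0)(a,a,b,b)+\CO\big(|a|^2|b|^2(|a|+|b|)\big).
\end{align*}
We expand $\phi^\pm$ to first order, and use \eqref{ends}. The terms of $\CJ(a+b)$ which contain only $a$ or only $b$ add up to $S+\CO(\varepsilon^2)$. Since $\nabla U(a)=\ddot a$ and $\nabla U(b)=\ddot b$, the bilinear terms are
\begin{align*}
&\dot a\cdot b\,|_{s_0}-a\cdot\dot b\,|_{s_1}+\int(\dot a\cdot\dot b+\ddot a\cdot b+a\cdot\ddot b-L^2a\cdot b)\,ds\\
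&\qquad=(\dot a\cdot b-a\cdot\dot b)|_{s_1}+\int a\cdot(\ddot b-L^2b)\,ds=\sum_{j=1}^n(\partial_t^2-\lambda_j^2)\,C_j(t),
\end{align*}
where $C_j(t)=\int_{\sigma_-}^{t-\sigma_+}y_j^-(s)y_j^+(t-s)\,ds$. Therefore
\begin{equation}\label{step2}
\CJ(a+b)=S+\sum_{j=1}^n(\partial_t^2-\lambda_j^2)C_j-\tfrac14V^{(4)}(0)(g_1^-,g_1^-,g_1^+,g_1^+)\,t\varepsilon^2+\CO(\varepsilon^2).
\end{equation}

\emph{The convolutions.} We apply Lemma \ref{calc} (ii) to the expansions of Lemma \ref{lemtraj}. The only exponent smaller than $\mu=2\lambda_1$ which can occur in $y_j^\pm$ is $\lambda_j$. If $\lambda_j=\mu_m<\mu$, the corresponding term of $C_j$ is $((g_m^-)_j(g_m^+)_j\,t+{\rm const})e^{-\mu_mt}$. It contributes $-2\mu_m(g_m^-)_j(g_m^+)_je^{-\mu_mt}$ to \eqref{step2}.

We turn to the exponent $\mu$. If $\lambda_j\neq\mu$, the coefficient of $e^{-\mu t}$ in $C_j$ is $q_j^-q_j^+(\mu^2-\lambda_j^2)^{-2}t+{\rm const}$. It contributes
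\[
\big(q_j^-q_j^+(\mu^2-\lambda_j^2)^{-1}t+\CO(1)\big)\varepsilon^2 .
\]
If $\lambda_j=\mu$, put $\varkappa_j=q_j^-g_\jj^+(0)_j+q_j^+g_\jj^-(0)_j$. Up to an affine function, the coefficient is then $q_j^-q_j^+t^3/(24\mu^2)-\varkappa_jt^2/(4\mu)$. The operator acts on it as $\partial_t^2-2\mu\partial_t$, and the contribution is
\[
\Big(-\frac{q_j^-q_j^+}{4\mu}\,t^2+\Big(\frac{q_j^-q_j^+}{4\mu^2}+\varkappa_j\Big)t+\CO(1)\Big)\varepsilon^2 .
\]
Together with \eqref{step1} and \eqref{step2}, this gives \eqref{expPhi}.

\emph{Expandibility.} We know that $x_t\to x_\infty=y^+(\sigma_+)$, where $\nabla(\varphi_*+\phi^+)$ vanishes. Let $x_\infty+g$ be the local inverse of this gradient. Then $u=x_t-x_\infty$ solves $u=F(t,x_\infty+u)$, where $F(t,x)=g(-v^-(t-\sigma_+,x))$ is expandible and in $\CD_\kappa$. Differentiating this equation shows that $u\in\CD_\kappa$. By Lemma \ref{calc} (i), $u\in\CE_N$ implies $u\in\CE_{N+\kappa}$. So $x_t$ is expandible, and so is $\Phi$.
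\end{proof}

Under (A6), the leading term of $\Phi-S$ is thus $Mt^de^{-\mu t}$ with $M\neq0$, where, in the cases {\bf(a)}, {\bf(b)}, {\bf(c)} respectively,
\begin{equation}\label{lead}
(M,d,\mu)=(-2\mu_\kk\,g_\kk^-\cdot g_\kk^+,\,0,\,\mu_\kk),\qquad(\CM_2,\,2,\,2\lambda_1),\qquad(\CM_1,\,1,\,2\lambda_1).
\end{equation}

\begin{corollary}\sl
The number $N_\infty$ is finite.
\end{corollary}

\begin{proof}
Otherwise there are distinct trajectories $\gamma_-(s,z_m)=\gamma_+(s-t_m,z_m')$. Since $\theta\neq\omega$, the parameters $z_m$ and $z_m'$ are bounded, and we may assume that they converge. By (A4), the limit of the $z_m$ cannot give an escaping trajectory, so it is some $z_k^-$. The trajectories therefore come arbitrarily close to $(0,0)$. By (E), the limit of the $z_m'$ is some $z_\ell^+$, and $t_m\to+\infty$.

Fix $\sigma_\pm$. For large $m$, Lemma \ref{noreturn} shows that $x_-(s,z_m)$ stays in $B$ for $\sigma_-\leq s\leq t_m-\sigma_+$. As $\nabla\phi_\sigma=\nabla\psi_-$ on $\{\tau=\sigma\}$, and likewise at the other end, this arc is a critical point of $\CJ$. So it is $X_{t_m}$. By the eikonal equation, $\Phi'(t_m)=U-\frac12|\dot X_{t_m}|^2=0$. This contradicts \eqref{lead}, since the expansion of $\Phi$ can be differentiated.
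\end{proof}

\Subsection{Computation of the determinant}

The reversed path $s\mapsto X_t(t-s)$ is a characteristic of $\varphi^+$. Put $H^-(s)=(\varphi^-)''(s,X_t(s))$ and $H^+(s)=(\varphi^+)''(t-s,X_t(s))$. By \eqref{riccati}, the derivative of $H^-+H^+$ is $(H^+)^2-(H^-)^2$. So the derivative of $\ln\det(H^-+H^+)$ is $\tr(H^+-H^-)$, and
\begin{equation}\label{W}
\CW(t)=\det(H^-+H^+)(s)\,\exp\Big(\int_{s_0}^s\tr H^-+\int_s^{s_1}\tr H^+\Big)
\end{equation}
does not depend on $s$.

\begin{lemma}\label{det}\sl
The limits $D^\pm$ exist in $]0,+\infty[$, and
\[
\lim_{t\to+\infty}e^{-t\tr L}\,\CW(t)=\det(2L)\prod_\pm\frac{K^\pm D^\pm}{2(\lambda^\pm)^3|G^\pm|^2D^\pm(\sigma_\pm)} .
\]
\end{lemma}

\begin{proof}
On $B$ we have $(\varphi^\pm)''(s,x)=L+\CO(|x|+e^{-\kappa s})$. Put $j^\pm(s)=\exp\int_{\sigma_\pm}^s\Delta\varphi^\pm(s',y^\pm(s'))\,ds'$. Then $e^{-s\tr L}j^\pm(s)$ has a limit $d^\pm\in\,]0,+\infty[$. Take $s=t/2$ in \eqref{W}. The estimate on $X_t$ and dominated convergence give $e^{-t\tr L}\CW(t)\to\det(2L)\,d^-d^+$.

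We compute $d=d^-$, and drop the sign. Let $H=\varphi''(s,y(s))$ and $\eta=H\dot y-\ddot y$. By \eqref{riccati}, $\dot\eta=-H\eta$. So $\eta\cdot Y$ is constant for every solution of $\dot Y=HY$. By \eqref{phisigma}, $\eta(\sigma)=K\nabla\tau$.

The curves $x_-(\cdot,z)$ are characteristics of $\varphi$ while they stay in $B$. Hence the vectors $\partial_{z_j}x_-$ solve $\dot Y=HY$, and they are orthogonal to $\eta$. Let $Y$ be the solution with $Y(\sigma)=\dot y(\sigma)$. Then $\eta\cdot Y=K$, so that $\dot y=K^{-1}(\eta\cdot\dot y)\,Y$ modulo the $\partial_{z_j}x_-$. By Liouville's formula,
\[
D(s)=K^{-1}|\eta\cdot\dot y|\,D(\sigma)\,j(s).
\]
Finally $e^{2\lambda s}\,\eta\cdot\dot y\to2\lambda^3|G|^2$, because $H\to L$. Thus $D^-=2\lambda^3|G|^2K^{-1}D(\sigma)\,d$. The computation of $d^+$ is the same.
\end{proof}

\section{Computations after the critical point}\label{sec7}

\Subsection{Separation of the contributions}

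Choose $Z$ larger than the impact parameters of the finitely many curves $\gamma_j^\infty,\gamma_k^-,\gamma_\ell^+$. Apply Lemma \ref{move} with disjoint tubes which contain no $\gamma_j^\infty$. Then the incoming tubes do not meet $\Lambda_\theta^+$, and the outgoing ones do not meet $\Lambda_\omega^-$. Let $F_-'=F_--\sum F_k^-$ and $F_+'=F_+-\sum F_\ell^+$. Modulo $\CO(h^\infty)$,
\[
F_-=F_-'+\sum_k\big(f_k^-+(P-E)u_k^-\big),\qquad F_+=F_+'+\sum_\ell\big(f_\ell^++(P-E)u_\ell^+\big).
\]
Since $\MS(F_-')\subset\Lambda_\omega^-\setminus\Lambda_-$, Proposition \ref{res} gives $\MS(\CR F_-')\subset\Lambda_\omega^-$. By complex conjugation, $\MS(\CR^*F_+')\subset\Lambda_\theta^+$. Also $\CR(P-E)u=\CR^*(P-E)u=u$ for $u\in C_0^\infty$. The products
\[
\<u_k^-,F_+\>,\qquad\big\<F_-'+\textstyle\sum_kf_k^-,u_\ell^+\big\>,\qquad\<\CR F_-',f_\ell^+\>,\qquad\<f_k^-,\CR^*F_+'\>
\]
are $\CO(h^\infty)$, because their factors have disjoint microsupports. What remains is
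\begin{equation}
\CA=c_1\<\CR F_-',F_+'\>+\sum_{k,\ell}c_1\<\CR f_k^-,f_\ell^+\>+\CO(h^\infty).
\end{equation}
In the first term, the microsupports meet only on the $\gamma_j^\infty$, and $F_\pm'=F_\pm$ microlocally there. By \eqref{flow} and Proposition \ref{rep} (iii), this term is $\sum_j\CA_j^{\rm reg}$. We define $\CA_{k,\ell}^{\rm sing}=c_1\<\CR f_k^-,f_\ell^+\>$.

\Subsection{Stationary phase expansion}

Let $\CU_\sigma$ be given by Proposition \ref{wkb}, with the data $\alpha^-_\sigma e^{i\phi^-_\sigma/h}$ at time $\sigma$. On $B$, the function
\[
u=\frac{ic_2}h\int_{I^-}\int_\sigma^\infty\CU_\sigma(s)\,ds\,d\sigma
\]
satisfies $(P-E)u=f_k^-+\CO(h^\infty)$. Let $\chi$ be a cut-off in the interior of $B$, equal to $1$ for $|x|\leq r$. By the resolvent bound,
\[
\CR f_k^-=\chi u-\CR[P,\chi]u+\CO(h^\infty).
\]

We check that the last term does not come back. The phases of the $\CU_\sigma(s)$ are admissible and bounded in $C^\infty(B)$, and their amplitudes are integrable in $s$. Hence $x\cdot\xi\geq0$ on $\MS(u)\cap\{|x|\geq\delta/2\}$. A point of $\MS([P,\chi]u)$ has energy $E_0$ and $|x|\geq r$. Its backward trajectory stays in $\MS(u)$, with non-increasing $|x|$, until it reaches $|x|=\delta/2$; it does reach this sphere, by \eqref{virial}. By Lemma \ref{noreturn}, its forward trajectory avoids $\{|x|<\delta\}$. In particular the point is not in $\Lambda_-$, and \eqref{flow} gives $\<\CR[P,\chi]u,f_\ell^+\>=\CO(h^\infty)$.

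Since $ic_2^2/h=-1/2\pi$, we obtain, modulo $\CO(h^\infty)$,
\begin{equation}\label{int}
\CA_{k,\ell}^{\rm sing}=-\frac{c_1}{2\pi}\iint_{I^-\times I^+}\int_{\sigma_-+\sigma_+}^\infty\int\CU_{\sigma_-}(t-\sigma_+,x)\,\alpha^+_{\sigma_+}(x,h)\,e^{i\phi^+_{\sigma_+}(x)/h}\,dx\,dt\,d\sigma_-d\sigma_+ .
\end{equation}

Bounded times contribute $\CO(h^\infty)$. Indeed, fix the duration $t-\sigma_--\sigma_+$, and consider the phase as a function of $(x,\sigma_-,\sigma_+)$. Let $x^0$ be the initial point of the characteristic which ends at $x$. The derivatives in $\sigma_-$ and $\sigma_+$ are $K^-(\sigma_--\tau^-(x^0))$ and $K^+(\sigma_+-\tau^+(x))$. So a critical point in the support of the amplitude gives a characteristic which starts in the tube around $\gamma_k^-$, stays in $B$, and ends in $\Lambda_\theta^+$. There is none. We may therefore insert in \eqref{int} a smooth factor $\chi_\infty(t)$, equal to $0$ for $t\leq T_0$ and to $1$ for $t\geq T_0+1$, with $T_0$ large.

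For $t\geq T_0$, the phase in $x$ is the one in \eqref{Phi}. It is bounded in $C^\infty(B)$, and its Hessian is at least $2\kappa$. The stationary phase method applies uniformly in $t$. For all $N$ and $\epsilon>0$, the integral in $x$ equals
\[
(2\pi h)^{n/2}e^{in\pi/4}e^{i\Phi(t)/h}e^{-\Sigma t}\Big(\sum_{m<N}h^m\beta_m(t)+\CO(h^Ne^{\epsilon t})\Big).
\]
Each $\beta_m$ is a polynomial in the derivatives at $x_t$ of the phase and of the amplitudes, in the inverse of the Hessian, and in the inverse square root of its determinant. By Lemma \ref{calc} (i), it is expandible. We arrive at
\begin{equation}\label{final}
\CA_{k,\ell}^{\rm sing}\sim\frac{e^{-i\pi/4}(2E)^{\frac{n-3}4}}{\sqrt{2\pi h}}\sum_{m\geq0}h^m\iint\!\int\chi_\infty(t)\,e^{i\Phi(t)/h}e^{-\Sigma t}\beta_m(t)\,dt\,d\sigma_-d\sigma_+ .
\end{equation}

\Subsection{Integration with respect to time}

By \eqref{b0}, and \eqref{W} with $s=s_1$,
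\[
\beta_0(t)=\alpha^-_{\sigma_-,0}(X_t(s_0))\,\alpha^+_{\sigma_+,0}(x_t)\,e^{-i\zeta(\sigma_-+\sigma_+)}\big(e^{-t\tr L}\CW(t)\big)^{-1/2}.
\]
Then \eqref{alpha} and Lemma \ref{det} give
\[
\beta_0(+\infty)=\chi_0^-(\sigma_-)\chi_0^+(\sigma_+)\,(2E_0)^{1/2}\,\frac{2(\lambda^-\lambda^+)^{3/2}|G^-||G^+|}{(D^-D^+\det(2L))^{1/2}}\,e^{-i(\nu_k^-+\nu_\ell^+)\pi/2}.
\]
We apply Lemma \ref{osc} (i) to the term $m=0$ of \eqref{final}, with $\Psi=\Phi-S$. For $m\geq1$ we apply it to $e^{-\epsilon t}\beta_m$ and $\Sigma-\epsilon$, which shows that these terms are of lower order. The triple \eqref{lead} does not depend on $\sigma_\pm$, and $\int\chi_0^\pm=1$. Hence
\begin{equation}\label{unified}
\CA_{k,\ell}^{\rm sing}=e^{iS/h}h^{-1/2}\,\frac{\CC_{k,\ell}}\mu\,\Gamma\Big(\frac\Sigma\mu\Big)(-iM)^{-\Sigma/\mu}\Big(\frac{\mu^dh}{|\ln h|^d}\Big)^{\Sigma/\mu}(1+o(1)).
\end{equation}
Inserting \eqref{lead}, we obtain the three leading terms in Theorem \ref{main}. In case {\bf(a)}, Lemma \ref{osc} (ii) applies to every term of \eqref{final}. Since the multiples of $\mu_\kk$ are among the $\widehat\mu_m$, this gives \eqref{casea}. Theorem \ref{main} is proved.

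\appendix

\section{Expandible functions}\label{appA}

\begin{lemma}\label{calc}\sl
{\rm(i)} Let $F(t,y)$ be expandible near $y_0$, and let $u\in\CE_N\cap\CD_\kappa$ be vector valued. Then $F(t,y_0+u)\in\CE_N$. If $\nabla_yF(t,y_0)\in\CD_\kappa$, then $F(t,y_0+u)\in\CE_{N+\kappa}$.

{\rm(ii)} If $u,v\in\CE_N$ are smooth for $t\geq0$, then $u*v=\int_0^tu(s)v(t-s)\,ds$ belongs to $\CE_N$. Let $\mu<N$, and let $p,q$ be the polynomial coefficients of $e^{-\mu t}$ in $u,v$. The coefficient of $e^{-\mu t}$ in $u*v$ is $p*q$, plus a polynomial of degree at most $\max(\deg p,\deg q)$, which is zero if $p=q=0$. This remains true if the integral is taken over $[\sigma_-,t-\sigma_+]$.
\end{lemma}

\begin{proof}
(i) We may assume $N\geq\kappa$. Write $u=u_1+u_2$, where $u_1\in\CD_\kappa$ is a finite sum of exponential terms, and $u_2\in\CD_N$. Taylor's formula at $y_0$ shows that $F(t,y_0+u_1)$ is expandible. The rest is $u_2\cdot\int_0^1\nabla_yF(t,y_0+u_1+su_2)\,ds$. The integral is in $\CD_0$, and it is in $\CD_\kappa$ under the additional assumption.

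(ii) Clearly $\CD_N*\CD_N\subset\CD_N$. For $\mu<N$ and $w\in\CD_N$, write
\[
(pe^{-\mu t})*w=\Big(\int_0^\infty-\int_t^\infty\Big)p(t-s)e^{-\mu(t-s)}w(s)\,ds .
\]
The first part is $e^{-\mu t}$ times a polynomial of degree at most $\deg p$, and the second is in $\CD_N$. Next, $(pe^{-\mu t})*(qe^{-\mu't})$ equals $(p*q)e^{-\mu t}$ if $\mu'=\mu$. Otherwise it equals $p_1e^{-\mu t}+q_1e^{-\mu't}$ with $\deg p_1\leq\deg p$ and $\deg q_1\leq\deg q$, as the Laplace transform shows. Finally, the integrals over $[0,\sigma_-]$ and $[t-\sigma_+,t]$ are averages of bounded translates of $v$ and of $u$, so they do not raise the degrees.
\end{proof}

\begin{lemma}\label{transport}\sl
The flow $Y(t,x)$ of $-\nabla\varphi_*$ on $B$ is expandible and belongs to $\CD_\kappa$. If $u$ is smooth on $[0,+\infty[\,\times B$ and $f=(\partial_t+\nabla\varphi_*\cdot\nabla)u\in\CE_N$, then $u\in\CE_N$.
\end{lemma}

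\begin{proof}
Since $\varphi_*''\geq\kappa$, we have $|Y|\leq e^{-\kappa t}|x|$. For $\alpha\neq0$, $(\partial_t+\varphi_*''(Y))\partial_x^\alpha Y$ is a sum of products of at least two derivatives of $Y$ of lower order, with bounded coefficients. So $Y\in\CD_\kappa$ by induction. Moreover
\[
Y=e^{-tL}x+e^{-tL}*F(Y),\qquad F(y)=Ly-\nabla\varphi_*(y)=\CO(y^2).
\]
By Lemma \ref{calc}, $Y\in\CE_N$ implies $Y\in\CE_{N+\kappa}$. So $Y$ is expandible.

For the second statement, we use
\[
u(t,x)=u(0,Y(t,x))+\int_0^tf(s,Y(t-s,x))\,ds .
\]
The first term is expandible. Apply Taylor's formula in $x$ to the part of $f$ which lies in $\CD_N$. Then $f$ becomes a finite sum of terms of two kinds. Those of the form $f_1(s)f_2(x)$, with $f_1\in\CE_N$, contribute $f_1*f_2(Y)\in\CE_N$. Those of the form $x^\alpha f_\alpha(s,x)$, with $f_\alpha\in\CD_N$ and $\kappa|\alpha|\geq N$, contribute elements of $\CD_N$.
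\end{proof}

\begin{lemma}\label{lemtraj}\sl
Let $y\neq0$ be the base projection of a trajectory in $\Lambda_-$. Then $y\sim\sum_{m\geq1}g_m(s)e^{-\mu_ms}$ is expandible, and its expansion is not zero. If $m<\jj$, or if $g_m$ is the first non-zero coefficient, then $g_m$ is constant and $Lg_m=\mu_mg_m$. With $q=-\frac12V'''(0)(g_1,g_1,\cdot)$ and $\mu=2\lambda_1$,
\[
g_\jj(s)_j=\frac{q_j}{\mu^2-\lambda_j^2}\quad\text{if }\lambda_j\neq\mu,\qquad
g_\jj(s)_j=g_\jj(0)_j-\frac{q_j}{2\mu}\,s\quad\text{if }\lambda_j=\mu .
\]
\end{lemma}

\begin{proof}
For large $s$, we have $\dot y=-\nabla\varphi_*(y)=-Ly+\CO(y^2)$. So $y$ is expandible by Lemma \ref{transport}, and $|y|\geq e^{-Cs}$ by Gronwall's lemma. For the stated $m$, the quadratic term does not contribute at the order $e^{-\mu_ms}$, and $g_m'+(L-\mu_m)g_m=0$. The polynomial solutions of this equation are the constants in $\ker(L-\mu_m)$. Finally, the terms in $e^{-\mu s}$ of $\ddot y=-\nabla V(y)$ give $((\partial_s-\mu)^2-L^2)g_\jj=q$, whose polynomial solutions are as stated.
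\end{proof}

\section{Asymptotic behaviour of the time integral}\label{appB}

\begin{lemma}\label{osc}\sl
Let $\Psi(t)$ be real and expandible, with leading term $Mt^de^{-\mu t}$, where $M\neq0$ and $\mu>0$. Let $\re\Sigma>0$, let $\chi_\infty$ be as in Section \ref{sec7} with $T_0$ large, and set
\[
I(h)=\int\chi_\infty(t)\,e^{i\Psi(t)/h}e^{-\Sigma t}\beta(t)\,dt .
\]
\begin{itemize}
\item[(i)] If $\beta$ is bounded with all its derivatives, and has a limit at $+\infty$, then
\[
I(h)=\frac1\mu\,\Gamma\Big(\frac\Sigma\mu\Big)(-iM)^{-\Sigma/\mu}\Big(\frac{\mu^dh}{|\ln h|^d}\Big)^{\Sigma/\mu}\big(\beta(+\infty)+o(1)\big).
\]
\item[(ii)] If $d=0$ and $\beta$ is expandible, then $I(h)\sim\sum_mp_m(\ln h)h^{(\Sigma+\widehat\mu_m)/\mu}$. Here the $p_m$ are polynomials, and the $\widehat\mu_m$ are the linear combinations over $\N$ of the positive differences $\mu_j-\mu$.
\end{itemize}
These statements are uniform with respect to parameters when the assumptions are.
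\end{lemma}

\begin{proof}
Define $t_h$ by $e^{-\mu t_h}=\mu^dh|\ln h|^{-d}$. Then $\Psi(t_h+s)/h\to Me^{-\mu s}$, locally uniformly in $s$. Let $\chi$ be smooth, equal to $0$ for $s\leq-1$ and to $1$ for $s\geq0$. For $A\geq0$, we split the integral by means of $\chi(t-t_h+A)$.

On $[T_0,t_h]$, the function $h/\Psi'$ and its derivatives are $\CO(ht^{-d}e^{\mu t})=\CO(e^{\mu(t-t_h)/2})$. If $\beta$ and its derivatives are bounded, repeated integrations by parts give, for every $N$,
\begin{equation}\label{early}
\int\big(1-\chi(t-t_h+A)\big)\chi_\infty\,e^{i\Psi/h}e^{-\Sigma t}\beta\,dt=\CO\big(e^{-t_h\re\Sigma}e^{-NA}\big).
\end{equation}
Similarly, locally uniformly for $\re w>0$,
\begin{equation}\label{euler}
\int\chi(s+A)\,e^{iMe^{-\mu s}}e^{-ws}ds=\frac1\mu\,\Gamma\Big(\frac w\mu\Big)(-iM)^{-w/\mu}+\CO(e^{-NA}).
\end{equation}
Indeed, with $M+i\epsilon$ in place of $M$, the integral without cut-off is Euler's integral. The part containing $1-\chi$ is estimated by the same integrations by parts, uniformly as $\epsilon\to0^+$. By Cauchy's formula, \eqref{euler} can be differentiated in $w$.

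To prove (i), fix $A$ and put $t=t_h+s$ in the part containing $\chi$. After division by $e^{-\Sigma t_h}$, it tends to $\beta(+\infty)$ times the integral \eqref{euler} with $w=\Sigma$, by dominated convergence. Then we let $A\to+\infty$.

To prove (ii), take $A=\eta t_h$ with a small $\eta>0$. Then \eqref{early}, applied to $e^{-\epsilon t}\beta$ and $\Sigma-\epsilon$, is $\CO(h^\infty)$, and so is the error in \eqref{euler}. Write $\Psi=Me^{-\mu t}+\Psi_1$. For $t\geq(1-\eta)t_h-1$ we have $h^{-1}\leq Ce^{\mu t/(1-\eta)}$. So $\Psi_1/h=\CO(e^{-\eta t})$ there, if $\eta$ is small enough. We expand $e^{i\Psi_1/h}$ in powers of $\Psi_1/h$, and insert the expansions of $\Psi_1$ and $\beta$. Up to $\CO(e^{-Nt})$, the product $e^{i\Psi_1/h}\beta$ becomes a finite combination of terms
\[
h^{-j}t^le^{-(j\mu+\widehat\mu_m)t}=h^{\widehat\mu_m/\mu}(t_h+s)^le^{-(j\mu+\widehat\mu_m)s}.
\]
The remainder contributes $\CO(h^{N(1-\eta)/\mu})$. Each term is computed from \eqref{euler} and its derivatives, at $w=\Sigma+j\mu+\widehat\mu_m$. Since $t_h=|\ln h|/\mu$, this gives (ii).
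\end{proof}

\section{Comparison with the original statement}\label{appC}

We compare Theorem \ref{main} with the main theorem in the arXiv version of \cite{ABR} dated April 2007. Some of the points below may have been amended in the journal version. Our (A6) is their (A7), and their (A6) is the condition $g_1^-\neq0$ which we have dropped. Their $\lambda$ and $g^+$ of first non-vanishing index are our $\lambda^+$ and $G^+$. There are four other differences.

\smallskip
1) \emph{The universal constant.} Our three leading coefficients are those of \cite{ABR} with $c(E)$ replaced by $\frac i2(2\pi)^{-n}(2E)^{(n-2)/2}c(E)$, taken at $E=E_0$. As a check, read our formulas for $n=1$. Then $D^\pm=\lambda_1|g_1^\pm|$, and
\[
|a_0^{\rm sing}|^2=\frac1{2\pi}\Big|\Gamma\Big(\frac12-\frac{i\zeta}{\lambda_1}\Big)\Big|^2e^{\pm\pi\zeta/\lambda_1}=\frac1{1+e^{\mp2\pi\zeta/\lambda_1}},
\]
with the upper sign when $g_1^-g_1^+<0$. These are the transmission and reflection probabilities of a parabolic barrier, and their sum is $1$.

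\smallskip
2) \emph{The number $\CM_1$.} In its definition in \cite{ABR}, the first sum has to be restricted to $\lambda_j=2\lambda_1$, as it is in the computation of Section 6 there. The free index $\gamma$ in their $C_{\alpha,\beta}$ stands for $1_j$. The last sum in $C_{\alpha,\beta}$ contributes $-\sum_j\lambda_j^{-2}\big(q_j^-q_j^++\frac12(q_j^0)^2\big)$. With this reading, their number is \eqref{M1} plus $2\CM_2/\lambda_1$. The two thus agree in case {\bf(c)}, the only one where they are used.

\smallskip
3) \emph{The exponents.} For $\kk=1$, our $\widehat\mu_m$ are the combinations of the $\lambda_j$ and $\lambda_j-\lambda_1$, as in \cite{ABR}. For $\kk>1$ the differences have to be taken with $\mu_\kk$, since a term $e^{-\mu_mt}$ in \eqref{expPhi} produces the relative order $h^{(\mu_m-\mu_\kk)/\mu_\kk}$.

\smallskip
4) \emph{The regular terms.} We use the normalizations of \cite{RT89}. The density $\widehat\sigma$ is formed with unit vectors, and the action \eqref{Sreg} contains a boundary term, which also appears in \cite{ABR2}.

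\end{document}
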